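\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{Concurrence Matrices Have Bounded Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2000 Wootters asked how strongly the neighboring qubits of a lattice
can be entangled, and D\"ur asked the same question for the complete
graph. Entanglement is measured here by the concurrence. When each qubit
has $D$ neighbors, the Coffman--Kundu--Wootters inequality gives the
upper bound $1/\sqrt D$. In this paper, we show that the correct order is
$1/D$, on every finite regular graph and on the cubic lattices. The upper
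bound comes from a new monogamy inequality: for every state of any number
of qubits, the matrix of pairwise concurrences has spectral radius less
than $14$. In particular, a conjecture of Shi, Chen and Hu on the sum of
all pairwise concurrences is true up to a constant factor. For the states
satisfying the exclusion condition of Wootters, we obtain the best
possible constant $2$.
\end{abstract}

\section{Introduction}

The concurrence of a state of two qubits is a number in $[0,1]$ which
vanishes exactly on the separable states and determines the entanglement
of formation \cite{W98}. In a state of $N$ qubits, each pair $ij$ has a
concurrence $C_{ij}$, and these numbers cannot all be large. Coffman,
Kundu and Wootters \cite{CKW} proved in 2000 that
\begin{equation}\label{eq:ckw}
\sum_{j\ne i}C_{ij}^2\le 1
\end{equation}
for $N=3$. Their conjecture that \eqref{eq:ckw} holds for all $N$ was
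confirmed by Osborne and Verstraete \cite{OV}. If the qubits are the
vertices of a $D$-regular graph, it follows that some edge has
concurrence at most $1/\sqrt D$.

How large the concurrence can be on all edges at once has been studied
mainly in two settings. The first is that of lattices. Wootters
\cite{chains} constructed a translation-invariant state on $\mathbb Z$
with nearest-neighbor concurrence $0.434\ldots$. He asked what happens on
lattices of higher dimension, and he expected the optimum to shrink as
the dimension grows. The one-dimensional problem was studied further by
O'Connor--Wootters \cite{OW}, Meyer et al.~\cite{Meyer}, Poulsen et
al.~\cite{Poulsen}, and Hiesmayr et al.~\cite{HKN}. Wolf, Verstraete and
Cirac \cite{WVC} solved the analogous problem for Gaussian states of
bosonic modes on symmetric graphs.

The second setting is the complete graph. In the $W$ state of $N$ qubits,
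every pair has concurrence $2/N$. D\"ur \cite{Dur} asked whether any state
does better. The answer is no for $N=3$ \cite{DVC}, and Koashi, Bu\v zek
and Imoto \cite{KBI} showed that no permutation-invariant state does
better. This does not help in the general case, since the concurrence is
convex and averaging a state over permutations can destroy it. Shi, Chen
and Hu \cite{SCH} conjectured the stronger statement that
\begin{equation}\label{eq:sch}
\sum_{i<j}C_{ij}\le N-1
\end{equation}
for every state, and proved it for $N=3$.

For general states in either setting, we know of no earlier upper bound
of smaller order than $1/\sqrt D$. There are two obstacles. The value
$1/\sqrt D$ is attained on a star with $D$ leaves, so an argument which
uses only the edges at one vertex cannot improve it. Also, de Finetti
theorems such as those of Brand\~ao--Harrow \cite{BH} and
Jeronimo--Wu--Xu \cite{JWX} bound the trace distance to the separable
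states, and a state at trace distance $\varepsilon$ from them can have
concurrence of order $\sqrt\varepsilon$.

In this paper, we determine the order of magnitude in both settings.
Theorem \ref{t:main} says that the matrix $(C_{ij})$ has spectral radius
less than $14$, for every $N$ and every state. Hence the sum in
\eqref{eq:sch} is less than $7N$. Theorems \ref{t:graph} and
\ref{t:lattice} show that the optimal concurrence lies between
$1/(\e D)$ and $14/D$ on every finite $D$-regular graph, and between
$1/(2\e d)$ and $7/d$ on $\mathbb Z^d$. We do not determine the best
constants: the exact forms of D\"ur's question and of \eqref{eq:sch}
remain open. Theorem \ref{t:excl} proves both for the states in which two
adjacent qubits are never simultaneously in the state $|1\rangle$. This
condition was imposed in \cite{chains, OW}.

Our method is to measure the qubits one at a time in random order, and to
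discard a pair as soon as it becomes separable. We show that measuring a
qubit purifies each qubit entangled with it by a definite factor, however
weak the entanglement is. This gives weights on the vertex--edge
incidences, and they bound the spectral radius through the labeling lemma
of Lu and Man \cite{LM}. Conditioning on measurements of random sites is
an idea from \cite{BH}. The differential inequality at the end of the
proof resembles the decay of covariance in Eldan's stochastic
localization \cite{Eldan}.

Section 2 contains the definitions and the lemmas on two qubits. In
Section 3, we bound the spectral radius of concurrence matrices. In
Section 4, we apply the bound to graphs and lattices and give the
matching constructions.

\section{Notation and Lemmas}

Let $V$ be a set of $N$ qubits. A {\em state} on $V$ is a positive
semidefinite operator $\rho$ of trace one on $(\mathbb C^2)^{\otimes V}$.
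Its marginals on one and two qubits are denoted by $\rho_i$ and
$\rho_{ij}$, and $\tr_j$ is the partial trace over the qubit $j$. For
$S\subseteq V$, the basis vector $|S\rangle$ has the entry $1$ exactly at
the qubits of $S$. We write $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ for the
Pauli matrices. Every state of one qubit has the form
$\frac12(I+r\cdot\sigma)$, where the {\em Bloch vector} $r\in\mathbb R^3$
satisfies $|r|\le1$.

A positive semidefinite operator on two qubits is {\em separable} if it is
a sum of tensor products of positive semidefinite operators. Otherwise it
is {\em entangled}. Both properties are preserved by
$J\mapsto(X\otimes Y)J(X\otimes Y)^*$ when $X$ and $Y$ are invertible.

\begin{definition}
The {\em concurrence} of a state $\rho$ of two qubits is
$$C(\rho)=\min\sum_k\left|\psi_k^{T}(\sigma_2\otimes\sigma_2)\psi_k\right|,$$
where the minimum is over all decompositions $\rho=\sum_k\psi_k\psi_k^*$.
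The {\em concurrence matrix} of a state $\rho$ on $V$ has the entries
$C_{ij}=C(\rho_{ij})$ for $i\ne j$, and $C_{ii}=0$.
\end{definition}

The function $C$ is convex and continuous, and $C(\rho)=0$ if and only if
$\rho$ is separable. Wootters \cite{W98} proved that for any decomposition
of $\rho$,
\begin{equation}\label{eq:wootters}
C(\rho)=\max\{0,\ s_1-s_2-s_3-s_4\},
\end{equation}
where $s_1\ge s_2\ge\cdots$ are the singular values of the matrix
$\big(\psi_k^T(\sigma_2\otimes\sigma_2)\psi_l\big)_{k,l}$, padded with zeros
if necessary. We record a standard special case.

\begin{lemma}\label{l:hop}
If $\langle11|\rho|11\rangle=0$, then $C(\rho)=2|\langle01|\rho|10\rangle|$.
\end{lemma}
\begin{proof}
Every $\psi_k$ has the form
$\gamma_k|00\rangle+\alpha_k|01\rangle+\beta_k|10\rangle$. The matrix in
\eqref{eq:wootters} is $\alpha\beta^T+\beta\alpha^T$, which has rank at
most two. With $z=\sum_k\alpha_k\bar\beta_k=\langle01|\rho|10\rangle$, its
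singular values satisfy $s_1^2+s_2^2=2|\alpha|^2|\beta|^2+2|z|^2$ and
$s_1s_2=|\alpha|^2|\beta|^2-|z|^2$. Thus $s_1-s_2=2|z|$.
\end{proof}

We denote by $\lambda(A)$ the spectral radius of a symmetric nonnegative
matrix $A$. It is the maximum of $\sum_{i,j}a_ia_jA_{ij}$ over the
nonnegative unit vectors $a$.

\begin{example}\label{ex:W}
The $W$ state is given by the vector $N^{-1/2}\sum_{i}|\{i\}\rangle$. By
Lemma \ref{l:hop}, it has $C_{ij}=2/N$ for $i\ne j$. So
$\lambda(C)=2-2/N$.
\end{example}

\begin{example}
On $V=\{0,1,\dots,D\}$, consider the vector
$\frac1{\sqrt2}|\{0\}\rangle+\frac1{\sqrt{2D}}\sum_{j=1}^D|\{j\}\rangle$
from \cite{Dur}. Here $C_{0j}=1/\sqrt D$ for every $j\ge1$. So the row
sums of concurrence matrices are unbounded.
\end{example}

For a positive semidefinite $2\times2$ matrix $X$, let
$h(X)=\sqrt{\det X}$. This function is homogeneous of degree one, and
\begin{equation}\label{eq:h}
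h(X)+h(X')\le h(X+X'),\qquad h(X)\le\tfrac12\tr X,\qquad
h(YXY^*)=|\det Y|\,h(X).
\end{equation}
The first inequality is Minkowski's determinant inequality. The
{\em mixedness} of the qubit $i$ is $x_i=2h(\rho_i)\in[0,1]$. If $x_i=0$,
then $\rho_i$ is pure and $\rho_{ij}=\rho_i\otimes\rho_j$ for every $j$.
We need the following form of \eqref{eq:ckw}.

\begin{lemma}[\cite{CKW, OV}]\label{l:ckw}
For every state on $V$ and every $i\in V$, we have
$\sum_{j}C_{ij}^2\le x_i^2$.
\end{lemma}

\begin{definition}
Let $A$ be a symmetric nonnegative matrix with zero diagonal. A
{\em labeling} of $A$ assigns a weight $B(i,j)\ge0$ to the end $i$ of each
pair $ij$ in such a way that $B(i,j)B(j,i)\ge A_{ij}^2$.
\end{definition}

The next lemma is the edge-weighted graph case of the bound of Lu and Man
\cite{LM} for $\alpha$-subnormal labelings. It is a form of Schur's test.

\begin{lemma}\label{l:label}
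If $B$ is a labeling of $A$, then every nonnegative vector $a$ satisfies
$$\sum_{i\ne j}a_ia_jA_{ij}\le\sum_ia_i^2\sum_{j\ne i}B(i,j).$$
\end{lemma}
\begin{proof}
Add the inequalities $2a_ia_jA_{ij}\le a_i^2B(i,j)+a_j^2B(j,i)$ over all
unordered pairs.
\end{proof}

Now we show that an entangled operator, suitably normalized, has
correlations bounded away from zero.

\begin{lemma}\label{l:corr}
Let $r,v_1,v_2,v_3\in\mathbb R^3$ with $|r|\le1$. If the operator
$$J=I\otimes I+\sum_{k=1}^3\big(v_k\cdot\sigma-(v_k\cdot r)I\big)\otimes\sigma_k$$
is positive semidefinite and entangled, then $\sum_k|v_k|^2>\frac14$.
\end{lemma}
\begin{proof}
An entangled operator on two qubits has a partial transpose which is not
positive semidefinite \cite{HHH}. Transposing the second factor and then
conjugating it by $\sigma_2$ replaces each $\sigma_k$ in that factor by
$-\sigma_k$. This turns $J$ into $2I\otimes I-J$. Hence there is a unit
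vector $\psi$ with $\psi^*J\psi>2$.

Put $T_{lk}=\psi^*(\sigma_l\otimes\sigma_k)\psi$ and
$b_k=\psi^*(I\otimes\sigma_k)\psi$. By the Cauchy--Schwarz inequality,
$$1<\sum_{k,l}(v_k)_l\,(T_{lk}-r_lb_k)
\le\Big(\sum_k|v_k|^2\Big)^{1/2}\|T-rb^T\|,$$
where $\|\cdot\|$ is the Frobenius norm. The two marginals of $\psi\psi^*$
have the same spectrum, so both Bloch vectors have length $|b|$. Expanding
$\tr\big[(\psi\psi^*)^2\big]=1$ in the Pauli basis gives
$1+2|b|^2+\|T\|^2=4$. Moreover,
$|r^TTb|=|\psi^*(r\cdot\sigma\otimes b\cdot\sigma)\psi|\le|b|$. Therefore
$$\|T-rb^T\|^2\le(3-2|b|^2)+2|b|+|b|^2=4-(1-|b|)^2\le4,$$
and the lemma follows.
\end{proof}

A {\em measurement} of the qubit $j$ is a finite family of positive
semidefinite $2\times2$ matrices $E_n$ with sum $I$. The outcome $n$ has
probability $\tr(E_n\rho_j)$. It leaves the other qubits in the state
$\tr_j[(I\otimes E_n)\rho]/\tr(E_n\rho_j)$. The expectation of this random
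state is $\tr_j\rho$.

\begin{definition}
Let $\mu$ be the smaller eigenvalue of $\rho_j$. If $\mu>0$, the
{\em adapted measurement} of $j$ has the seven outcomes
$$E_0=I-\mu\rho_j^{-1},\qquad
E_n=\frac\mu3\,\rho_j^{-1/2}P_n\,\rho_j^{-1/2}
\quad(n=\pm1,\pm2,\pm3),$$
where $P_{\pm k}=\frac12(I\pm\sigma_k)$. If $\mu=0$, it has the single
outcome $E_0=I$.
\end{definition}

This is a measurement because $\rho_j\ge\mu I$ and $\sum_nP_n=3I$. It
depends on $\rho_j$ only. Thus the following lemma applies to all qubits
$i\ne j$ at the same time. Its proof normalizes the state by local
filtering, as in \cite{VDD}.

\begin{lemma}\label{l:main}
Let $x_i'$ be the mixedness of $i$ after the adapted measurement of
another qubit $j$. Then $\E x_i'\le x_i$. Moreover, if $\rho_{ij}$ is
entangled, then
$$\E x_i'\le\Big(1-\frac{x_j^2}{48}\Big)x_i.$$
\end{lemma}
\begin{proof}
Let $R_n=\tr_j[(I\otimes E_n)\rho_{ij}]$. These matrices add up to
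$\rho_i$, and $\E x_i'=2\sum_nh(R_n)$. So the first claim follows from
\eqref{eq:h}.

Suppose that $\rho_{ij}$ is entangled. Then $\rho_i$ and $\rho_j$ are
invertible. From now on, $n$ runs over $\pm1,\pm2,\pm3$. Define
$$J=(\rho_i\otimes\rho_j)^{-1/2}\rho_{ij}(\rho_i\otimes\rho_j)^{-1/2},
\qquad X_n=\tr_j[(I\otimes P_n)J],$$
and let $X=\frac16\sum_nX_n=\frac12\tr_jJ$. We have
$$R_n=\frac\mu3\,\rho_i^{1/2}X_n\,\rho_i^{1/2},\qquad
R_0=\rho_i^{1/2}(I-2\mu X)\rho_i^{1/2}.$$
By \eqref{eq:h},
\begin{equation}\label{eq:ratio}
\frac{\E x_i'}{x_i}=h(I-2\mu X)+\frac\mu3\sum_nh(X_n)
\le1-\mu\tr X+\frac\mu3\sum_nh(X_n).
\end{equation}

We first bound $\tr X$. Since $\tr R_n=\tr(E_n\rho_j)=\mu/3$, we have
$\tr(\rho_iX_n)=1$ for each $n$, and so $\tr(\rho_iX)=1$. Thus $1$ lies
between the two eigenvalues of $X$. This means $\det(I-X)\le0$, that is,
\begin{equation}\label{eq:trace}
\tr X\ge1+h(X)^2.
\end{equation}

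Next we bound $\sum_nh(X_n)$. The matrix $X$ is invertible, because
$2X\ge\tr_j[(I\otimes\rho_j)J]=I$. The operator
$J'=(X^{-1/2}\otimes I)J(X^{-1/2}\otimes I)$ is entangled and satisfies
$\tr_jJ'=2I$. So we can write
$$J'=I\otimes I+\sum_{k=1}^3(p_kI+v_k\cdot\sigma)\otimes\sigma_k$$
with $p_k\in\mathbb R$ and $v_k\in\mathbb R^3$. The positive semidefinite
matrices $Y_n=X^{-1/2}X_nX^{-1/2}$ are then
$$Y_{\pm k}=(1\pm p_k)I\pm v_k\cdot\sigma.$$
Let $r$ be the Bloch vector of the state $\omega=X^{1/2}\rho_iX^{1/2}$.
From $\tr(\omega Y_k)=\tr(\rho_iX_k)=1$ we get $p_k=-v_k\cdot r$. Hence
Lemma \ref{l:corr} applies to $J'$, and $\sum_k|v_k|^2>\frac14$.

The matrix $(1-p_k)I+v_k\cdot\sigma$ has the same eigenvalues as $Y_{-k}$.
Adding it to $Y_k$ and using \eqref{eq:h}, we obtain
$$h(Y_k)+h(Y_{-k})\le h(2I+2v_k\cdot\sigma)=2\sqrt{1-|v_k|^2}.$$
Let $\kappa=\sqrt{11/12}$. By the concavity of the square root,
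\begin{equation}\label{eq:six}
\frac16\sum_nh(X_n)=\frac{h(X)}6\sum_nh(Y_n)
\le h(X)\Big(1-\frac13\sum_k|v_k|^2\Big)^{1/2}\le\kappa\,h(X).
\end{equation}
Substituting \eqref{eq:trace} and \eqref{eq:six} into \eqref{eq:ratio}
gives
$$\frac{\E x_i'}{x_i}\le1-\mu\big(1+h(X)^2-2\kappa h(X)\big)
\le1-\mu(1-\kappa^2)=1-\frac\mu{12}.$$
Finally, $x_j^2=4\mu(1-\mu)\le4\mu$.
\end{proof}

\section{The spectral radius of concurrence matrices}

This section proves two upper bounds. The first holds for all states.

\begin{theorem}\label{t:main}
The concurrence matrix $C$ of any state of finitely many qubits satisfies
$$\lambda(C)\le\sqrt{864/5}<14.$$
\end{theorem}

Testing $C$ on the constant vector, we get the following.

\begin{corollary}
Every state of $N\ge2$ qubits satisfies $\sum_{i<j}C_{ij}<7N$. In
particular, some pair has concurrence less than $14/(N-1)$.
\end{corollary}

Let $G$ be a graph on $V$. We say that a state $\rho$ is
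{\em $G$-exclusive} if $\langle11|\rho_{ij}|11\rangle=0$ for every edge
$ij$. Let $C^G$ be the matrix which agrees with $C$ on the edges of $G$
and is zero elsewhere.

\begin{theorem}\label{t:excl}
Every $G$-exclusive state satisfies $\lambda(C^G)\le2$ and
$\sum_{ij\in E(G)}C_{ij}\le N-1$.
\end{theorem}

The $W$ state is $K_N$-exclusive. By Example \ref{ex:W}, neither the
constant $2$ nor the bound $N-1$ can be lowered.

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a nonnegative unit vector $a$, and let $Q=\sum_{i\ne j}a_ia_jC_{ij}$.
We may assume $Q>0$.

Give each qubit an independent exponential clock of rate one. When the
clock of $j$ rings, we perform the adapted measurement of $j$ with respect
to the current state, condition on the outcome, and remove $j$. The
{\em history} at time $t$ is the sequence of measured qubits and their
outcomes. It is a Markov chain with finitely many states. So every
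function $f$ of the history satisfies
$\frac{d}{dt}\E f(t)=\E(\mathcal Lf)(t)$, where $\mathcal Lf$ is the sum,
over the remaining qubits $j$, of the expected change of $f$ when $j$ is
measured.

Let $x_i(t)$ and $C_{ij}(t)$ denote the mixedness and the concurrence in
the state at time $t$. We set them to zero once a qubit involved has been
removed. A pair $ij$ is {\em active} at time $t$ if both qubits remain and
their joint state has been entangled throughout $[0,t]$. Let
$\chi_{ij}(t)$ be the indicator of this event. An active pair has
$x_i(s)x_j(s)>0$ for all $s\le t$. Below, any term with a factor
$\chi_{ij}(t)=0$ is read as zero. Put
$$y_{ij}=x_ix_j,\qquad \nu_i=\sum_{j\ne i}\chi_{ij}x_j^2,\qquad
M(t)=\e^{2t}\,\E\sum_{i\ne j}a_ia_j\,\chi_{ij}(t)\,y_{ij}(t).$$
The function $M$ is continuous. It is bounded, since
$\E\chi_{ij}(t)\le\e^{-2t}$.

\medskip\noindent{\bf Step 1.} We show that
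\begin{equation}\label{eq:lower}
M(t)\ge\e^{-t}Q^2\qquad\text{for all }t\ge0.
\end{equation}
Let $f=\chi_{ij}C_{ij}$. If $ij$ is not active, then $f$ stays zero.
Suppose that $ij$ is active. Measuring $i$ or $j$ sends $f$ to zero. After
measuring any other qubit, the new value of $f$ is the new concurrence of
$ij$, because the pair becomes inactive only if this concurrence is zero.
By convexity, the expectation of the new value is at least $f$. Hence
$\mathcal Lf\ge-2f$, which gives
$$\e^{-2t}Q\le\E\sum_{i\ne j}a_ia_j\,\chi_{ij}(t)\,C_{ij}(t).$$

At any time, $B(i,j)=\chi_{ij}C_{ij}^2/x_i^2$ is a labeling of the matrix
$(\chi_{ij}C_{ij}^2/y_{ij})$. By Lemma \ref{l:ckw}, the weights at $i$ add
up to at most $1$. They all vanish once $i$ is removed. So Lemma
\ref{l:label} gives
$$\E\sum_{i\ne j}a_ia_j\,\chi_{ij}(t)\frac{C_{ij}(t)^2}{y_{ij}(t)}\le\e^{-t}.$$
By the Cauchy--Schwarz inequality,
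$(\e^{-2t}Q)^2\le\e^{-2t}M(t)\cdot\e^{-t}$. This is \eqref{eq:lower}.

\medskip\noindent{\bf Step 2.} Fix $s\ge0$. For $t\ge s$, let
$$H(t)=\E\sum_{i\ne j}a_ia_j\,\chi_{ij}(t)\frac{y_{ij}(t)^{3/2}}{y_{ij}(s)^{1/2}}.$$
We show that
\begin{equation}\label{eq:budget}
\int_s^\infty\e^tH(t)\,dt\le48.
\end{equation}
Measuring $i$ sends $x_i$ to zero, and Lemma \ref{l:main} describes the
effect of measuring any other qubit. Hence
$\mathcal Lx_i\le-x_i-\nu_ix_i/48$. Write $\E_s$ for the expectation
conditioned on the history at time $s$. Then
$$\frac d{dt}\big(\e^t\,\E_sx_i(t)\big)\le-\frac{\e^t}{48}\,\E_s[\nu_i(t)x_i(t)].$$
Since $x_i\ge0$, integration gives
$$\int_s^\infty\e^t\,\E_s[\nu_i(t)x_i(t)]\,dt\le48\,\e^sx_i(s).$$
Let $\varphi_i(t)=x_i(t)/x_i(s)$ if $x_i(s)>0$, and $\varphi_i(t)=0$
otherwise. The event $x_i(s)>0$ has probability at most $\e^{-s}$.
Dividing by $x_i(s)$ on this event and taking expectations, we get
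$$\int_s^\infty\e^t\,\E[\nu_i(t)\varphi_i(t)]\,dt\le48.$$

Now take $B(i,j)=\chi_{ij}(t)\,x_j(t)^2\varphi_i(t)$. Then
$$B(i,j)B(j,i)=\chi_{ij}(t)\frac{y_{ij}(t)^3}{y_{ij}(s)},\qquad
\sum_{j\ne i}B(i,j)=\nu_i(t)\varphi_i(t).$$
By Lemma \ref{l:label}, $H(t)\le\sum_ia_i^2\,\E[\nu_i(t)\varphi_i(t)]$. This
proves \eqref{eq:budget}.

\medskip\noindent{\bf Step 3.} Let $F(s)=\int_s^\infty\e^{-t}M(t)^{3/2}\,dt$.
We show that
\begin{equation}\label{eq:upper}
F(s)\le48\,M(s)^{1/2}\qquad\text{for all }s\ge0.
\end{equation}
A pair is active at time $t\ge s$ only if it is active at time $s$ and
neither of its clocks rings in $(s,t]$. Thus
$$\E\sum_{i\ne j}a_ia_j\,\chi_{ij}(t)\,y_{ij}(s)
\le\e^{-2(t-s)}\e^{-2s}M(s)=\e^{-2t}M(s).$$
For an active pair we have
$y_{ij}(t)=\big(y_{ij}(t)^{3/2}y_{ij}(s)^{-1/2}\big)^{2/3}y_{ij}(s)^{1/3}$.
So H\"older's inequality gives
$$\e^{-2t}M(t)\le H(t)^{2/3}\big(\e^{-2t}M(s)\big)^{1/3}.$$
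Equivalently, $\e^{-t}M(t)^{3/2}\le\e^tH(t)M(s)^{1/2}$. Integrating over
$t\ge s$ and using \eqref{eq:budget}, we obtain \eqref{eq:upper}.

\medskip\noindent{\bf Step 4.} By \eqref{eq:lower},
$$F(s)\ge\tfrac25\,Q^3\e^{-5s/2}>0.$$
By \eqref{eq:upper}, $-F'(s)=\e^{-s}M(s)^{3/2}\ge\e^{-s}F(s)^3/48^3$. In
other words, $(F^{-2})'(s)\ge2\e^{-s}/48^3$. Integrating from $0$ to $s$,
we get $F(s)^{-2}\ge2(1-\e^{-s})/48^3$. The two bounds on $F(s)$ give
$$Q^6\le\frac{25}{8}\cdot\frac{\e^{5s}}{1-\e^{-s}}\cdot48^3
\qquad\text{for all }s>0.$$
When $\e^{-s}=5/6$, the right side equals $(18/5)^3\cdot48^3$. Therefore
$Q^2\le864/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:excl}]
Let $\Gamma(i)$ be the set of neighbors of $i$. Let $U$ be the random subset
of $V$ with distribution $\pi(S)=\langle S|\rho|S\rangle$. Since $\rho$ is
$G$-exclusive, $U$ is an independent set with probability one. For an edge
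$ij$, define
$$B(i,j)=2\Pr\big(U\cap\Gamma(i)=\{j\}\big),$$
and let $B$ be zero on the other pairs. Since $\rho$ is positive
semidefinite, Lemma \ref{l:hop} gives
$$C_{ij}=2\Big|\sum_{S}\langle S\cup\{j\}|\rho|S\cup\{i\}\rangle\Big|
\le2\sum_{S}\sqrt{\pi(S\cup\{j\})\,\pi(S\cup\{i\})},$$
where $S$ runs over the subsets of $V\setminus\{i,j\}$. A term is nonzero
only if $S$ avoids $\Gamma(i)\cup\Gamma(j)$. In that case $S\cup\{j\}$ meets
$\Gamma(i)$ exactly in $j$, and $S\cup\{i\}$ meets $\Gamma(j)$ exactly in
$i$. By the Cauchy--Schwarz inequality, $C_{ij}^2\le B(i,j)B(j,i)$. So $B$
is a labeling of $C^G$.

For a fixed $i$, the events defining $B(i,j)$ are disjoint. Each of them
implies $i\notin U$ and $U\ne\emptyset$. Hence $\sum_jB(i,j)\le2$ for every
$i$, and
$$\sum_{i\ne j}B(i,j)\le2\,\E\big[(N-|U|)\,\mathbf 1_{U\ne\emptyset}\big]\le2(N-1).$$
Both claims now follow from Lemma \ref{l:label}.
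\end{proof}

\begin{remark}
Theorem \ref{t:main} can be read as a rule for sharing entanglement. On
each nontrivial component of the graph of entangled pairs, take the
Perron--Frobenius vector $v$ of $C$, and put $b(i,j)=C_{ij}v_j/(14v_i)$. Then
$\sum_jb(i,j)\le1$ and $C_{ij}=14\sqrt{b(i,j)b(j,i)}$. So each qubit
divides one unit among its partners, and a pair has large concurrence only
if {\em both} ends give it a large share.
\end{remark}

\section{General graphs and lattices}

For a finite graph $G$ with at least one edge, let
$$c(G)=\max_\rho\ \min_{ij\in E(G)}C(\rho_{ij}),$$
where $\rho$ runs over all states on $V(G)$. D\"ur's question concerns
$c(K_N)$. Let $\lambda(G)$ be the spectral radius of the adjacency matrix
of $G$.

\begin{theorem}\label{t:graph}
If $G$ has maximum degree $\Delta\ge1$, then
$$\frac1{\e\Delta}<c(G)<\frac{14}{\lambda(G)}.$$
In particular, $\frac1{\e D}<c(G)<\frac{14}D$ for every finite $D$-regular
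graph $G$.
\end{theorem}
\begin{proof}
The concurrence matrix of an optimal state is entrywise at least $c(G)$
times the adjacency matrix. So the upper bound follows from Theorem
\ref{t:main}.

For the lower bound, let $\theta=1/(2\Delta-1)$ and
$Z(G)=\sum_S\theta^{|S|}$, where $S$ runs over the independent sets of $G$.
Consider the unit vector
\begin{equation}\label{eq:hardcore}
\psi_G=Z(G)^{-1/2}\sum_S\theta^{|S|/2}|S\rangle.
\end{equation}
The corresponding state is $G$-exclusive. For an edge $ij$, let
$K=\Gamma(i)\cup\Gamma(j)$. This set contains $i$ and $j$, and
$|K|\le2\Delta$. For $S\subseteq V\setminus\{i,j\}$, the sets $S\cup\{i\}$
and $S\cup\{j\}$ are both independent if and only if $S$ is an independent
set of $G-K$. Also, $Z(G)\le(1+\theta)^{|K|}Z(G-K)$. By Lemma \ref{l:hop},
$$C_{ij}=\frac{2\theta\,Z(G-K)}{Z(G)}\ge\frac{2\theta}{(1+\theta)^{2\Delta}}
=\frac1\Delta\Big(1-\frac1{2\Delta}\Big)^{2\Delta-1}>\frac1{\e\Delta}.$$
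This proves the lower bound.
\end{proof}

Following \cite{chains}, a state on $\mathbb Z^d$ is a family of states on
the finite subsets of $\mathbb Z^d$ which is consistent under partial
traces. If it is invariant under translations, we write $C(z)$ for the
concurrence of the qubits at $0$ and $z$. Let $c_d$ be the supremum of
$\min_{|z|=1}C(z)$ over the translation-invariant states.

\begin{theorem}\label{t:lattice}
For every $d\ge1$, every translation-invariant state on $\mathbb Z^d$
satisfies
$$\sum_{z\ne0}C(z)<14.$$
Moreover,
$$\frac1{2\e d}\le c_d\le\frac7d.$$
\end{theorem}
\begin{proof}
Apply Theorem \ref{t:main} to the box $\Lambda=\{1,\dots,L\}^d$ and the
constant vector. We get
$$\sum_{z\ne0}\frac{|\Lambda\cap(\Lambda-z)|}{|\Lambda|}\,C(z)\le\sqrt{864/5}.$$
Each fraction tends to $1$ as $L\to\infty$, so the first claim follows
from Fatou's lemma. The origin has $2d$ neighbors, and thus $c_d\le7/d$.

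For the lower bound, let $G_L$ be the torus $(\mathbb Z/L\mathbb Z)^d$ with
$L\ge3$. It is $2d$-regular. The vector $\psi_{G_L}$ in
\eqref{eq:hardcore} is invariant under translations, and it gives every
edge a concurrence greater than $1/(2\e d)$. Any finite subset of
$\mathbb Z^d$ maps injectively into $G_L$ for large $L$ and inherits a
state from it. By a diagonal argument, all these states converge along a
common subsequence. The limits form a translation-invariant state on
$\mathbb Z^d$. By the continuity of the concurrence, it has
$C(z)\ge1/(2\e d)$ whenever $|z|=1$.
\end{proof}

The entanglement of formation of two qubits with concurrence $C$ is the
binary entropy of $\frac12\big(1-\sqrt{1-C^2}\big)$ \cite{W98}. It
increases with $C$ and is asymptotic to $\frac12C^2\log_2(1/C)$ as
$C\to0$. So Theorem \ref{t:lattice} also gives the order of this quantity.

\begin{corollary}
As $d\to\infty$, the largest entanglement of formation that a
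translation-invariant state on $\mathbb Z^d$ can have on all
nearest-neighbor pairs is $\Theta(d^{-2}\log d)$.
\end{corollary}

\end{document}
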